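# Distributed δ-Approximation for Submodular-cost Covering in Sublogarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that Submodular-cost Covering, with $m$ constraints of at most $\delta$ variables each, can be approximated within ratio $\delta$ in $O(\log m/\log\log m)$ communication rounds, whatever the value of $\delta$. The bound improves to $O(\delta\log m/(\log\log m)^2)$ when $\delta$ is small and to $O(1+\log m/\log\delta)$ when $\delta$ is large. Koufogiannakis and Young obtained the same ratio in $O(\log^2 m)$ rounds. For constant $\delta$, the new bound equals the best one known for $(2+\varepsilon)$-approximating Vertex Cover. The algorithm is randomized: its output is always feasible, and the ratio holds with high probability. The paper also gives a deterministic $(1+\varepsilon)\delta$-approximation algorithm. For fixed $\delta$ and $\varepsilon$ it takes the optimal $O(\log\Delta/\log\log\Delta)$ rounds, where $\Delta$ bounds the number of constraints per variable.

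## 1 Background and results

A processor in a large network sees only its surroundings, while the cost of a solution is measured over the whole network. A basic question is how far the processors must look in order to match the guarantee of a centralized approximation algorithm. This paper studies that question for covering problems.

The model is the usual synchronous one (LOCAL). Nodes have distinct identifiers. In one round a node may send a message of any length to each neighbor and may do any amount of computation.

### 1.1 Covering Problems

An instance of Submodular-cost Covering [13, 14] has a set $\mathcal C$ of $m$ constraints, each closed upwards, and a cost function $c$. The cost is non-negative, non-decreasing and continuous, and satisfies $c(x\wedge x')+c(x\vee x')\le c(x)+c(x')$. The task is to

$$\text{minimize } c(x)\ \text{ over } x\ge 0,\ \text{ subject to } x\in S \text{ for all } S\in\mathcal C .$$

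Each constraint $S$ depends on a set $\mathrm{vars}(S)$ of at most $\delta$ variables, and each variable occurs in at most $\Delta$ constraints. We take $\delta,\Delta\ge2$. Constraints need not be convex, so the problem includes Weighted Vertex Cover, Weighted Set Cover, and covering mixed integer programs with variable upper bounds (CMIP).

The distributed setting is that of [13]. The nodes are the constraints, and two nodes are adjacent when they share a variable. The cost is *locally computable*: when the variables of one constraint change, the change in cost depends only on those variables, and that constraint's node can evaluate it.

**Related work.** Koufogiannakis and Young $\delta$-approximate the general problem in $O(\log^2m)$ rounds [13], using the decomposition of Linial and Saks [17]. For Weighted Vertex Cover and for CMIP with $\delta=2$ they need only $O(\log m)$ rounds.

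Later work treats linear costs and constraints. Below, $n$ is the size of the network in the cited work.

Bar-Yehuda, Censor-Hillel and Schwartzman $(2+\varepsilon)$-approximate Weighted Vertex Cover in $O(\log\Delta/\log\log\Delta)$ rounds [2]. Ben-Basat, Even, Kawarabayashi and Schwartzman extend this to ratio $\delta+\varepsilon$ for Weighted Set Cover with fixed $\delta$ [4]. They also obtain ratio $\delta$ in $O(\delta\log n)$ rounds when the weights are polynomially bounded integers. Davies-Peck $(2+\varepsilon)$-approximates Weighted Vertex Cover in $O\big(\frac{\log n}{(\log\log n)^2}+\frac{\log n\log(1/\varepsilon)}{(\log\log n)^3}\big)$ rounds [7].

Using unrestricted local computation, Ghaffari, Kuhn and Maus $(1+\varepsilon)$-approximate covering integer programs in polylogarithmic time [9]. Chang and Li reduce the time to $O(\log n\,(\log\log n)^3)$ for fixed $\varepsilon$ [6]. In $k$ rounds, Kuhn, Moscibroda and Wattenhofer obtain ratio $n^{O(1/k)}$ for covering linear programs, and an extra factor $O(\log\Delta)$ for Set Cover [15].

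For $\delta\le\log n$, none of these algorithms reaches ratio $\delta$ on general networks in $o(\log n)$ rounds.

| problem | ratio | rounds | where |
|---|---|---|---|
| Weighted Vertex Cover | $2$ | $O(\log n)$ (random) | [13] |
| | $2+\varepsilon$ | $O(\log\Delta/\log\log\Delta)$ | [2] |
| | $2+\varepsilon$ | $O(\log n/(\log\log n)^2)$ (random) | [7] |
| Weighted Set Cover | $\delta$ (polynomial weights) | $O(\delta\log n)$ | [4] |
| | $\delta+\varepsilon$ (fixed $\delta$) | $O(\log\Delta/\log\log\Delta)$ | [4] |
| covering integer programs | $1+\varepsilon$ | $O(\log n\,(\log\log n)^3)$ (random) | [6] |
| Submodular-cost Covering | $\delta$ | $O(\log^2m)$ (random) | [13] |
| | $\delta$ | $O(\log m/\log\log m)$ (random) | here |
| | $\delta$ (fixed $\delta$) | $O(\log m/(\log\log m)^2)$ (random) | here |
| | $\delta+\varepsilon$ (fixed $\delta$) | $O(\log\Delta/\log\log\Delta)$ | here |

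*Table 1. Distributed covering algorithms, for fixed $\varepsilon>0$.*

**Distributed lower bounds.** Any constant ratio for Vertex Cover requires $\Omega(\log\Delta/\log\log\Delta)$ rounds in terms of $\Delta$, and $\Omega(\sqrt{\log n/\log\log n})$ rounds in terms of $n$ [15]. The true dependence on $n$ is open [11].

**New results.** The main result is the following. "With high probability" (w.h.p.) means with probability $1-O(m^{-\eta})$, for any constant $\eta\ge1$ fixed in advance.

**Theorem 1.** *For Submodular-cost Covering with a locally computable cost and any $\delta\ge2$, there is a randomized distributed algorithm that stops after*
$$O\left(1+\min\left\{\frac{\delta\log m}{(\log\log m)^2},\ \frac{\log m}{\log(\delta\log m)}\right\}\right)$$
*rounds with a feasible solution, which is $\delta$-approximate with high probability.*

The proof has three parts.

- Section 2 describes a primal-dual $(1+\varepsilon)\delta$-approximation algorithm for submodular costs and arbitrary constraints. The accuracy $\varepsilon$ enters its running time only additively, through $\log^2(1/\varepsilon)$. This also gives the deterministic result (Theorem 2).

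- Section 3 removes the factor $1+\varepsilon$ by one step of local search. This settles the case $\delta\le\log^{2/3}m$.

- Section 4 handles larger $\delta$. In particular, it obtains ratio $\log^{2/3}m$ in $O(\log m/\log\log m)$ rounds, regardless of the size of the constraints.

Theorem 1 does not close the gap to the lower bound in terms of $m$. It also differs from the result of [13] in three respects. Here the running time is certain and the ratio holds w.h.p., whereas there it is the other way around. The nodes are assumed to know $m$ and $\delta$. Finally, the nodes solve local subproblems exactly, as in [6, 9], which the model allows but which need not take polynomial time.

### 1.2 Notation

Logarithms are to base 2, and $L=\log m$. In the randomized results we assume that $m$ exceeds a large constant, since otherwise each component can be solved at one node. The set of nodes within distance $r$ of node $u$ is $N_r(u)$. For a function $w$ on the elements of a set $X$, write $w(X)=\sum_{u\in X}w(u)$.

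As in the algorithm of [13], a variable may take the value $\infty$. The cost is continuous and the constraints are closed on this extended domain, so all optima below are attained. Fix an optimal solution $x^*$, of finite cost $\mathrm{OPT}$. Subtracting a constant, assume $c(0)=0$. Submodularity gives $c(x\vee x')\le c(x)+c(x')$.

Discard variables that occur in no constraint. A *block* is a maximal set of variables that occur in exactly the same constraints, so it has at most $\delta$ variables. The constraints containing a block are pairwise adjacent, and the one with the least identifier is the block's *home*. A block *meets* a set $X$ of nodes if some constraint in $X$ contains it. Let $c_B(x)$ be the cost of the vector that equals $x$ on block $B$ and is zero elsewhere.

**Observation 1.** $c(x)=\sum_Bc_B(x)$.

*Proof.* By local computability, the cost of any vector is the cost of its restriction to $\mathrm{vars}(S)$ plus the cost of its restriction to the other variables. Apply this for each $S$ in turn. ∎

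Let $\mathrm{opt}(X)$ be the least cost of satisfying the constraints in $X$. This function is monotone and subadditive.

**Observation 2.** *(a) $\mathrm{opt}(X)\le\sum_{B\text{ meets }X}c_B(x^*)$.*

*(b) If $X$ includes every constraint that contains a block of $\mathcal B$, then $\sum_{B\in\mathcal B}c_B(x^*)\le\mathrm{opt}(X)$.*

*Proof.* For (a), restrict $x^*$ to the blocks that meet $X$. For (b), set $x^*$ to zero on $\mathcal B$ and take the maximum with an optimal solution for $X$. The result is feasible and costs at most $\mathrm{OPT}-\sum_{B\in\mathcal B}c_B(x^*)+\mathrm{opt}(X)$. ∎

## 2 Submodular-cost Covering with Ratio $(1+\varepsilon)\delta$

### 2.1 Reduction to Hitting Set

The first step replaces variables by finitely many *items*, and constraints by *edges*, which are sets of items. It extends the reduction for integer programs in [4]. A *hitting set* is a set of items that intersects every edge. Fix $\varepsilon\in(0,1]$.

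**Lemma 1.** *For some $\nu=O(\delta^2\varepsilon^{-1}\log(\delta\Delta/\varepsilon))$, the nodes can construct the following in $O(1)$ rounds:*

- *for each block $B$, a set $V_B$ of at most $\nu$ items;*
- *for each constraint $S$, a set $E_S$ of at most $\nu^\delta$ edges, each consisting of at most $\delta$ items from the blocks of $S$;*
- *a map from item sets $A$ to vectors $x(A)$, with $x(A\cup A')=x(A)\vee x(A')$.*

*These have three properties.*

*(i) The function $f(A)=c(x(A))$ is monotone and submodular, $f(\emptyset)=0$, and $f(A)=\sum_Bf(A\cap V_B)$.*

*(ii) If $A$ intersects every edge of $E_S$, then $x(A)\in S$.*

*(iii) Some hitting set $A^*$ has $x(A^*)\ge x^*$ and $f(A^*)\le(1+\varepsilon)\mathrm{OPT}$.*

*Proof.* Let $\beta_B$ be the maximum of $\mathrm{opt}(\{S\})$ over the constraints $S$ containing $B$. By Observation 2,
$$c_B(x^*)\le\Delta\beta_B\qquad\text{and}\qquad\sum_B|B|\,\beta_B\le\delta\sum_S\mathrm{opt}(\{S\})\le\delta\Delta\,\mathrm{OPT}.$$

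Give $B$ the prices $\pi_i=(1+\frac{\varepsilon}{2\delta})^i\,\frac{\varepsilon\beta_B}{2\delta\Delta}$ for $0\le i\le D$. Here $D$ is the least integer with $(1+\frac\varepsilon{2\delta})^D\ge2\delta\Delta^2/\varepsilon$, so that $\pi_D\ge\Delta\beta_B$. Put $\nu=\delta(D+2)$.

For $j\in B$, let $g_j(t)$ be the cost of the vector with $x_j=t$ and all other entries zero. The *levels* of $j$ are $0$ and the numbers $\max\{t:g_j(t)\le\pi_i\}$. The items are the pairs $(j,t)$ with $t$ a positive level of $j$. Let $x(A)_j$ be the largest $t$ with $(j,t)\in A$, or $0$ if there is none. Since $x(A\cap A')\le x(A)\wedge x(A')$, property (i) follows.

For each assignment $u$ of levels to $\mathrm{vars}(S)$ that violates $S$, put one edge into $E_S$. For each $j\in\mathrm{vars}(S)$, this edge contains the item for the next level above $u_j$, if there is one. If $x(A)\notin S$, then $A$ misses the edge made for $u=x(A)$. This proves (ii).

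For (iii), let $x'_j$ be the level given by the least price that is at least $g_j(x_j^*)$. Such a price exists because $g_j(x^*_j)\le c_B(x^*)\le\pi_D$. Let $A^*$ contain the items $(j,t)$ with $t\le x'_j$. Then $x(A^*)=x'\ge x^*$, so $x'$ is feasible. Hence $x'$ exceeds every violating assignment in some coordinate, and $A^*$ is a hitting set. Raising one coordinate at a time and using submodularity,
$$c(x')-c(x^*)\le\sum_j\big(g_j(x'_j)-g_j(x^*_j)\big)\le\frac\varepsilon{2\delta}\sum_jg_j(x_j^*)+\frac{\varepsilon}{2\delta\Delta}\sum_B|B|\,\beta_B\le\varepsilon\,\mathrm{OPT}.\qquad∎$$

### 2.2 Sequential Implementation

The underlying sequential method is the primal-dual algorithm of Bar-Yehuda and Even [3], in the submodular form of Iwata and Nagano [10]. As in [12], it buys items that are only nearly tight.

Let $V$ be the set of all items, and write $f(v)$ for $f(\{v\})$. A *packing* gives each edge $e$ a value $y_e\ge0$. The *load* on item $v$ is $z(v)=\sum_{e\ni v}y_e$. The *slack* of an item set $A$ is $s(A)=f(A)-z(A)$, and the packing is *feasible* if no slack is negative. For $v\in V_B$ let
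$$\sigma(v)=\min\{s(A):v\in A\subseteq V_B\}.$$
Call $v$ *nearly tight* if $\sigma(v)\le(\varepsilon/\nu)\,z(V_B)$. A nearly tight item stays so as $y$ grows.

The method raises a feasible packing until the nearly tight items form a hitting set. Section 3 needs a bound on $c(x\vee x^*)$ as well as on $c(x)$. This quantity also underlies the analysis in [14].

**Lemma 2.** *Let $C$ be a set of items that are nearly tight for a feasible packing, and let $x=x(C)$. Then $c(x\vee x^*)\le(1+3\varepsilon)\,\delta\,\mathrm{OPT}$.*

*Proof.* Let $Y=\sum_ey_e$. Then $z(V)\le\delta Y$ and $Y\le z(A^*)\le f(A^*)$.

For $v\in C$ let $A_v$ attain $\sigma(v)$, and let $U=A^*\cup\bigcup_{v\in C}A_v$. The slack is non-negative and submodular, hence subadditive. So $s(U)\le s(A^*)+\varepsilon z(V)$, and
$$c(x\vee x^*)\le f(U)=z(U)+s(U)\le(1+\varepsilon)\delta Y+f(A^*)-Y\le(1+\varepsilon)\,\delta f(A^*).$$
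Now apply Lemma 1(iii). ∎

### 2.3 Distributed Implementation

The algorithm runs one or more *tracks*, which all add to the same packing. In a track, some or all of the edges are partitioned into *groups*, and one node decides for each group.

A track keeps a *request* $q(v,G)$ for each group $G$ and each item $v$ in an edge of $G$. Write $q(v)=\sum_Gq(v,G)$. The initial requests, specified later, satisfy
$$q(v)\le\frac{f(v)}{4M\nu}.\tag{1}$$

The home of a block grants as much of each request as it safely can. A request that is granted and used grows by a factor of at least $\alpha$, and an unused one is halved. Growth by a large factor, with a separate count of the iterations that are held up, comes from [2, 4]. Raising and lowering a cap for each vertex and cluster comes from the matching algorithm in [7].

The new difficulty is that the items of a block compete for a submodular capacity, so an item can be held up by many different sets. To control this, each track counts how often each item has been *refused*, and serves the most refused items first.

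> **Alg. 1. Distributed primal-dual algorithm** (parameters $\varepsilon$, $\alpha\ge2$, $M\ge1$)
>
> Start with $y=0$ and all counters zero. Repeat the following *epoch*.
>
> 1. Buy every nearly tight item. Set its requests to zero permanently, and delete the edges containing it.
> 2. Record $s$ and $\sigma$. The rest of the epoch uses these recorded values.
> 3. Run the tracks side by side, for at most $M$ iterations in total.
>
> *One iteration of a track:*
>
> 4. At the home of each block $B$: start with $a'=0$, and take the unbought items of $V_B$ in non-increasing order of counter. Raise each $a'(v)$ as far as possible subject to $a'(v)\le q(v)$ and to $a'(A)\le s(A)/(2M)$ for all $A\subseteq V_B$.
> 5. Grant $a(v)=\max\big\{a'(v),\,\min\{q(v),\,\sigma(v)/(2M\nu)\}\big\}$. If $a(v)<q(v)$, then $v$ is *refused* and its counter increases by one. Set the budgets $b(v,G)=q(v,G)\,a(v)/q(v)$.
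> 6. At each group $G$: raise $y$ maximally on the undeleted edges of $G$, subject to the added load $\ell(v,G)$ being at most $b(v,G)$ for each $v$.
> 7. Set $q(v,G)\leftarrow\alpha\,\ell(v,G)+b(v,G)/2$.
>
> The output is $x(C)$, where $C$ is the set of bought items.

The packing stays feasible. Indeed, $\sigma(v)\le s(A)$ for $v\in A\subseteq V_B$, so one iteration adds load at most $a(A)\le s(A)/M$ to $A$. An epoch therefore adds at most $s(A)$.

Items with $f(v)=0$ are bought at once. Since $a(v)\le f(v)$, line 7 and (1) ensure that at all times
$$q(v)\le2\alpha f(v).\tag{2}$$

**Theorem 2.** *Suppose the nodes know $\delta$ and $\Delta$. For every $\alpha\ge2$ and $\varepsilon\in(0,1]$ there is a deterministic distributed $(1+\varepsilon)\delta$-approximation algorithm for Submodular-cost Covering that takes*
$$O\left(\frac{\log\Delta}{\log\alpha}+\delta\alpha\log^2\frac{\alpha\delta\log\Delta}{\varepsilon}\right)$$
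*rounds. For fixed $\delta$ and $\varepsilon$, taking $\alpha=2+\sqrt{\log\Delta}$ gives $O(\log\Delta/\log\log\Delta)$, which is optimal by [15].*

The proof rests on the next lemma. Let $\Lambda=\log(\alpha M\nu/\varepsilon)$.

**Lemma 3.** *In each track, (a) a refused item receives at least a $2^{-O(\Lambda)}$ fraction of its request, and (b) each item is refused $O(\alpha M\Lambda)$ times.*

*Proof.* (a) A refused item $v\in V_B$ was not nearly tight when the epoch began. At that time $f(v)\le\sigma(v)+z(V_B)\le2\nu\sigma(v)/\varepsilon$. Since $a(v)\ge\sigma(v)/(2M\nu)$, inequality (2) gives $a(v)/q(v)\ge\varepsilon/(8\alpha M\nu^2)$.

(b) Fix the track, a block $B$ and an iteration $i^*$. All iterations below belong to this track and are numbered at most $i^*$. Let $z^*$ be the value of $z(V_B)$ at the end of the epoch containing $i^*$.

Let $q_i,a_i,\ell_i$ be the per-item totals in iteration $i$, and let $s_i,\sigma_i$ be the recorded values it uses. Let $H_{i,k}$ be the set of unbought items of $V_B$ whose counter is at least $k$ when iteration $i$ starts. Define
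$$Q_k=\sum_iq_i(H_{i,k}).$$
We show that $Q_k$ decays geometrically in $k$.

Line 7 gives $q_{j+1}\le\alpha\ell_j+a_j/2$, and $a_j\le q_j$. Summing over $j\ge i$ and rearranging, we get, item by item,
$$\sum_{j>i}q_j\le2\alpha\sum_{j\ge i}\ell_j+a_i.\tag{3}$$

*A bound on $Q_1$.* Suppose that $v$ is refused in some iteration $i$. By line 5, then (3) and (1),
$$\frac{f(v)-z^*}{2M\nu}\le\frac{\sigma_i(v)}{2M\nu}<q_i(v)\le q_1(v)+2\alpha z^*\le\frac{f(v)}{4M\nu}+2\alpha z^*.$$
Hence $q_1(v)\le f(v)/(4M\nu)\le3\alpha z^*$. By (3), $\sum_jq_j(v)\le2q_1(v)+2\alpha z^*\le8\alpha z^*$. Only items that have been refused contribute to $Q_1$, so $Q_1\le8\alpha\nu z^*$.

*Tight sets.* In line 4 of iteration $i$, consider the moment when exactly the items of $H_{i,k}$ have been processed. The function $s_i/(2M)-a'$ is non-negative and submodular, so the sets on which it vanishes are closed under union. Let $A_{i,k}$ be the largest such set. It contains every item of $H_{i,k}$ that is refused in this iteration. At this moment $a'$ is zero outside $H_{i,k}$, so
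$$s_i(A_{i,k})=2M\,a'(A_{i,k})\le2M\,q_i(H_{i,k}).\tag{4}$$

*Decay.* By feasibility, the load added to $A_{i,k}$ from iteration $i$ onward is at most $s_i(A_{i,k})$. So (3) and (4) give
$$\sum_{j>i}q_j(A_{i,k})\le3\alpha\,s_i(A_{i,k})\le6\alpha M\,q_i(H_{i,k}).$$
Sum this over $i$, and let $W=\lceil12\alpha M\rceil$. An item $v\in H_{j,k+W}$ was refused in at least $W$ iterations $i<j$ that it began with counter at least $k$. So $q_j(v)$ appears at least $W$ times on the left. Thus $WQ_{k+W}\le6\alpha MQ_k$, and $Q_{k+W}\le Q_k/2$.

*Conclusion.* Let $J=\lceil\log(16\alpha M\nu^2/\varepsilon)\rceil$ and $k=1+JW$. Suppose that $v\in H_{i^*,k}$ is refused in iteration $i^*$. By (4),
$$\sigma_{i^*}(v)\le2MQ_k\le2^{-J}\cdot16\alpha M\nu z^*\le(\varepsilon/\nu)z^*.$$
So $v$ is nearly tight when the epoch ends, and is then bought. As $i^*$ was arbitrary, no item is refused more than $k+M=O(\alpha M\Lambda)$ times. ∎

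In *track 0*, each edge is a group by itself, handled by its constraint. The initial requests are $q(v,e)=f(v)/(4M\Delta\nu^{\delta+1})$. An item lies in at most $\Delta\nu^\delta$ edges, so (1) holds.

**Lemma 4.** *An edge survives $O\big((\log\Delta+\delta\alpha M\Lambda^2)/\log\alpha\big)$ iterations of track 0.*

*Proof.* For an undeleted edge $e$, let $\varphi=\min_{v\in e}q(v,e)$. Line 6 raises $y_e$ by $\min_{v\in e}b(v,e)$. So an iteration multiplies $\varphi$ by at least $\alpha$ if no item of $e$ is refused, and by at least $\alpha2^{-O(\Lambda)}$ otherwise. By Lemma 3, the second case occurs $O(\delta\alpha M\Lambda)$ times. By (2), $\varphi$ never exceeds $8\alpha M\Delta\nu^{\delta+1}$ times its initial value. Take logarithms. ∎

*Proof of Theorem 2.* Run Alg. 1 with track 0 alone, with $M=1$, and with $\varepsilon/3$ in place of $\varepsilon$. An epoch takes $O(1)$ rounds. Lemma 4 bounds the time, Lemma 1(ii) gives feasibility, and Lemma 2 bounds the cost. ∎

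### 2.4 Distributed Implementation with Clusters

Larger groups need fewer iterations, but each iteration is slower. Davies-Peck gained a factor $\log\log n$ by using clusters of many radii together [7]. Here each radius gets its own track. The clusters come from the random partitions of [5], and the averaging over radii resembles that in [16].

**Theorem 3.** *Let $\delta\le L^{2/3}$ and $\varepsilon=2^{-10L^{1/10}}$. In $O\big(\frac L{\log L}\min\{1,\frac\delta{\log L}\}\big)$ rounds the nodes can compute a feasible $x$ such that, w.h.p., $c(x\vee x^*)\le(1+3\varepsilon)\,\delta\,\mathrm{OPT}$.*

*Proof.* Take $\Delta=m$, $\alpha=\rho=\lceil L^{1/100}\rceil$ and $M=\rho(\rho+1)$. Then $\Lambda=O(L^{1/10})$, so
$$\rho\,\delta\alpha M\Lambda^2=O(L^{0.91}).\tag{5}$$

**The tracks.** Besides track 0 there are tracks $r=1,\dots,\rho$. For each $t=1,\dots,m^2$, every node draws an independent uniform rank in $[0,1]$. The *$(r,t)$-leader* of $S$ is the node of $N_r(S)$ whose $t$-th rank is least.

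In track $r$, node $S$ finds the first $t$ for which all its neighbors have the same $(r,t)$-leader $u$ as it does. It puts $E_S$ into the group $(t,u)$, which is handled by $u$. If there is no such $t$, it stays out of the track.

The constraints using an item are pairwise adjacent, so the item belongs to at most one group for each $t$. Its initial request in that group is $f(v)/(8M\nu t^2)$. Thus (1) holds.

An iteration of track $r\ge1$ takes $O(r)$ rounds. An epoch consists of $\rho$ iterations of track 0 and $\lceil\rho/r\rceil$ iterations of each track $r\ge1$. It takes $O(\rho)$ rounds and contains at most $M$ iterations.

**Analysis of the number of rounds.** By Lemma 4 and (5), all edges are deleted within $O(L/\log L)$ rounds. This suffices if $\delta>\frac12\log\alpha$, so assume $\delta\le\frac12\log\alpha$.

Fix $S$ and let $d_r=\log(|N_{r+1}(S)|/|N_{r-1}(S)|)$. These numbers telescope: $\sum_{r=1}^\rho d_r\le2L$. Since $\sum_{r=1}^\rho1/r\ge\ln\rho$, some $r$ has
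$$r\,d_r\le2L/\ln\rho.$$
Fix this $r$. A given $t$ suits $S$ whenever the least $t$-th rank in $N_{r+1}(S)$ lies in $N_{r-1}(S)$, which has probability $2^{-d_r}$. So w.h.p. $S$ joins a group $G$ of track $r$ with $t=O(2^{d_r}L)\le m^2$. By a union bound this holds for all $S$ together.

For an undeleted $e\in E_S$, consider $\prod_{v\in e}q(v,G)/f(v)$. This product starts at $(8M\nu t^2)^{-|e|}$, and by (2) it never exceeds $(2\alpha)^{|e|}$.

By maximality in line 6, some item of $e$ uses its whole budget. Its next request is at least $\alpha$ times that budget, and every other item requests at least half its budget. So each iteration multiplies the product by at least $\alpha2^{-\delta}\ge\sqrt\alpha$, apart from a factor $2^{-O(\Lambda)}$ for each refusal.

By Lemma 3, $e$ therefore survives $O\big((\delta d_r+\delta\alpha M\Lambda^2)/\log\alpha\big)$ iterations of track $r$. By (5), the number of rounds is
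$$O\left(\frac{\delta\,r\,d_r}{\log\alpha}+L^{0.91}\right)=O\left(\frac{\delta L}{(\log L)^2}\right).$$

Stop at this deadline. W.h.p. no edge remains, and Lemmas 1 and 2 apply. If a constraint is still unsatisfied, it raises its variables to include an optimal solution for itself, so $x$ is always feasible. ∎

## 3 Submodular-cost Covering with $\delta\le\log^{2/3}m$

This section improves the solution of Theorem 3 by a tiny fraction, which is enough to cancel the factor $1+3\varepsilon$. Local exchanges serve a similar purpose in [1], for Vertex Cover in minor-free graphs.

### 3.1 Random Clusters

This section and the next use the exponential shifts of Miller, Peng and Xu [19]. Given $\kappa>0$, let $R=\lceil(\eta+2)\kappa^{-1}\ln m\rceil$. Each node $u$ draws an independent exponential *shift* $\tau_u$ of rate $\kappa$. The *score* of $u$ at $S$ is $\tau_u-\mathrm{dist}(u,S)$. The *leader* of $S$ is now the node of $N_R(S)$ with the highest score at $S$. The nodes with leader $u$ form the *cluster* of $u$.

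For $j\in\{1,2\}$, let $Z_j(S)$ count the nodes of $N_{R+j}(S)$ whose score at $S$ is within $2j$ of the highest score in $N_{R+j}(S)$. Part (a) below is from [18].

**Lemma 5.** *(a) $\Pr[Z_j(S)>t]\le(1-e^{-2j\kappa})^t$ for every integer $t\ge0$.*

*(b) With probability at least $1-m^{-\eta-1}$, for all $S$ and $j$, the nodes of $N_j(S)$ have at most $Z_j(S)$ distinct leaders.*

*(c) Let $\gamma\ge0$ be fixed node weights and $h>0$, with $\gamma(N_{R+j}(u))\le h$ for every $u$. Let $\xi_S$ be a function of $Z_j(S)$. Then*
$$\mathbf E\exp\Big(\sum_S\gamma(S)\,\xi_S/h\Big)\le\prod_S\big(\mathbf E\,e^{\xi_S}\big)^{\gamma(S)/h}.$$

*Proof.* (a) Assume that $N_{R+j}(S)$ has more than $t$ nodes. Condition on the $(t+1)$st highest score $\theta$ and on the set of $t$ nodes above it. By memorylessness, each of them independently scores above $\theta+2j$ with probability at least $e^{-2j\kappa}$. If one does, then $Z_j(S)\le t$.

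(b) With the stated probability all shifts are below $R$. Scores from beyond distance $R$ are then negative, so every leader has the highest score in the whole network. Moving from $S'\in N_j(S)$ to $S$ changes each score by at most $j$. Hence the leader of $S'$ is counted by $Z_j(S)$.

(c) Finner's inequality [8] states the following. Let $F_S\ge0$ be functions of some independent random variables, and let $\lambda_S\ge0$. Suppose that, for each variable, the $\lambda_S$ of the functions depending on it sum to at most 1. Then $\mathbf E\prod_SF_S^{\lambda_S}\le\prod_S(\mathbf EF_S)^{\lambda_S}$.

Apply this with $F_S=e^{\xi_S}$ and $\lambda_S=\gamma(S)/h$. The shift $\tau_u$ affects $\xi_S$ only if $S\in N_{R+j}(u)$. ∎

### 3.2 Distributed Implementation

Let $x$ be feasible and of finite cost. For a set $X$ of nodes, let $\mathrm{gain}(X)\ge0$ be the largest saving obtainable by changing only variables of constraints in $X$, while keeping $x$ feasible. It can be computed from $X$ and its neighbors.

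Call sets of nodes *separated* if they are pairwise at distance at least 3. No constraint is affected by changes in two separated sets. So their changes can be made together, and their gains add.

The algorithm improves $x$ inside random clusters. This works w.h.p. if the possible saving is spread over the network. In case it is concentrated in one place, the algorithm also considers the single most profitable ball.

> **Alg. 2. One step of local search**
>
> 1. Draw shifts with $\kappa=L^{1/10}$. Let $X_u$ be the set of nodes $S$ such that all of $N_1(S)$ has leader $u$. Let $Y_u=N_{R+3}(u)$.
> 2. Call $u$ a *champion* if it maximizes $\mathrm{gain}(Y_u)$ within $N_{4R+10}(u)$, with ties broken by identifier.
> 3. Select all the sets $X_w$. Each champion $u$ compares $\mathrm{gain}(Y_u)$ with the total gain of the sets $X_w$ within distance 2 of $Y_u$. If $\mathrm{gain}(Y_u)$ is larger, $Y_u$ is selected in their place.
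> 4. Make an optimal change in every selected set.

**Theorem 4.** *Let $\Gamma=c(x\vee x^*)-\mathrm{OPT}$ and $p=2^{-7L^{1/10}}$. Alg. 2 takes $O(L^{9/10})$ rounds and returns a feasible solution. W.h.p. its cost is at most $\mathrm{OPT}+(1-p)\Gamma$.*

*Proof.* Every line takes $O(R)=O(L^{9/10})$ rounds.

The sets $X_w$ are separated, because two nodes at distance at most 2 have intersecting closed neighborhoods. Champions are more than $4R+10$ apart, so their balls $Y_u$ are separated. Since $X_w\subseteq N_R(w)$, each $X_w$ is within distance 2 of at most one champion's ball. Thus the selected sets are separated, and the output is feasible.

The node with the largest $\mathrm{gain}(Y_u)$ overall is a champion. So the total saving is at least
$$\max\Big\{\sum_w\mathrm{gain}(X_w),\ \max_u\mathrm{gain}(Y_u)\Big\}.\tag{6}$$

Let $\gamma(S)$ be the sum of $c_B(x\vee x^*)-c_B(x^*)$ over the blocks with home $S$. These weights are non-negative and sum to $\Gamma$.

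Let $\mathcal X$ be any separated family, and let $I$ be a set of nodes such that each $N_1(S)$ with $S\in I$ lies inside a member of $\mathcal X$. We claim that
$$c(x)-\sum_{X\in\mathcal X}\mathrm{gain}(X)\le c(x\vee x^*)-\gamma(I).\tag{7}$$
For $X\in\mathcal X$, set the blocks with home in $I\cap X$ to $x^*$, and set the other blocks meeting $X$ to $x\vee x^*$. A constraint containing a block of the first kind lies in $X$, so all its variables are now at least their values in $x^*$. Every other constraint sees only increases. So this change is allowed. After all the changes, a block costs $c_B(x^*)$ if its home is in $I$, and at most $c_B(x\vee x^*)$ otherwise. This proves (7).

Let $h=\max_u\gamma(N_{R+2}(u))$ and $I_0=\{S:Z_2(S)=1\}$. Apply (7) first to $\{Y_u\}$ with $I=N_{R+2}(u)$. Then apply it to the sets $X_w$ with $I=I_0$, which Lemma 5(b) permits w.h.p. By (6), the output costs at most
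$$\mathrm{OPT}+\Gamma-\max\{h,\gamma(I_0)\}.$$

**Case 1:** $h\ge p\Gamma$. The theorem follows at once.

**Case 2:** $h<p\Gamma$. Then $\Gamma>0$ and $h>0$. By Lemma 5(a), each node is in $I_0$ with probability at least $p_0=e^{-4\kappa}\ge2^{-6\kappa}$. Let $\xi_S=-1$ for $S\in I_0$ and $\xi_S=0$ otherwise. Lemma 5(c) gives
$$\mathbf E\,e^{-\gamma(I_0)/h}\le\exp\big(-(1-1/e)\,p_0\Gamma/h\big).$$
By Markov's inequality,
$$\Pr[\gamma(I_0)\le p_0\Gamma/8]\le e^{-p_0\Gamma/(2h)}\le e^{-p_0/(2p)}\le\exp(-2^{\kappa-1})\le m^{-\eta}.$$
Since $p_0/8\ge p$, the theorem follows. ∎

**Corollary 1.** *Theorem 1 holds for $\delta\le L^{2/3}$.*

*Proof.* Run Alg. 2 on the solution from Theorem 3. W.h.p. $\Gamma\le(\delta-1+3\varepsilon\delta)\mathrm{OPT}$, and the output costs at most
$$\big(\delta-p(\delta-1)+3\varepsilon\delta\big)\,\mathrm{OPT}.$$
This is at most $\delta\,\mathrm{OPT}$, because $\delta-1\ge\delta/2$ and $\varepsilon\le p/6$. In this range $\log(\delta L)=\Theta(\log L)$, so the running time is as claimed. ∎

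## 4 Submodular-cost Covering with General $\delta$

### 4.1 Distributed Implementation

The algorithms in this section cover the nodes by sets, each lying in a ball of radius $O(R)$. They solve each set optimally and output the component-wise maximum of the solutions. The output is feasible, and its cost is at most the sum of $\mathrm{opt}$ over the sets.

Let $\mu(S)$ be the sum of $c_B(x^*)$ over the blocks with home $S$. A block with home $S$ meets only clusters that intersect $N_1(S)$. So, in the event of Lemma 5(b), Observation 2(a) gives
$$\sum_u\mathrm{opt}(\text{cluster of }u)\le\sum_S\mu(S)Z_1(S).\tag{8}$$

For $\delta\ge L^2$ the clusters alone suffice, much as in the algorithm for linear programs in [15]. For smaller $\delta$, the right side of (8) is small in expectation, but it need not be small w.h.p. if one region carries much of the optimal cost.

Following an idea of Chang and Li [6], Alg. 3 first removes balls around randomly sampled centers. These balls overlap heavily. Only their boundaries are paid for repeatedly, and each center chooses a cheap boundary.

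> **Alg. 3. Covering by spheres and clusters**
>
> Let $\kappa=\frac1{20}\ln L$, $\lambda=e^{2\kappa}=L^{1/10}$, and $P=2(\eta+2)\lambda\sqrt L\,\ln m$.
>
> 1. Each node $u$ computes $w(u)=\mathbf E[\mathrm{opt}(\text{cluster of }u)]$. This expectation is determined by $N_{2R}(u)$.
> 2. Each node $v$ independently becomes a *center* with probability $\min\{1,\,P\,w(v)/w(N_{11R}(v))\}$, where $0/0=0$.
> 3. Each center $v$ chooses the integer $r\in(4R,5R]$ that minimizes $\mathrm{opt}$ of its *sphere*, the set of nodes at distance exactly $r$. Its *ball* is $N_r(v)$.
> 4. Draw shifts, and solve the following sets optimally:
>    (i) each chosen sphere;
>    (ii) each component of the network minus the chosen spheres that intersects a chosen ball;
>    (iii) the part of each cluster outside all chosen balls.

A component in (ii) cannot cross a sphere, so it lies inside the ball that it intersects. Hence Alg. 3 takes $O(R)=O(L/\log L)$ rounds.

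**Theorem 5.** *Regardless of the number of variables per constraint:*

*(a) For any $\delta\ge L^2$, ratio $\delta$ is achievable w.h.p. in $O(1+L/\log\delta)$ rounds.*

*(b) Alg. 3 achieves ratio $L^{2/3}$ w.h.p. in $O(L/\log L)$ rounds.*

*Proof.* (a) Take $\kappa=\frac18\ln\delta$ and solve every cluster. By Lemma 5(a), w.h.p. every $S$ has $Z_1(S)\le\lceil(\eta+1)\delta^{1/4}\ln m\rceil\le\delta$. Apply (8).

(b) Assume $\mathrm{OPT}>0$, since otherwise every set is solved at no cost. Lemma 5(a) gives $\mathbf E\,Z_1(S)\le\lambda$. When Lemma 5(b) fails, the left side of (8) is still at most $m\,\mathrm{OPT}$. Hence
$$w(\mathcal C)\le2\lambda\,\mathrm{OPT}.\tag{9}$$

**Sets of type (i).** Fix a center $v$. A block meets at most two of its $R$ candidate spheres, and meets none unless its home is in $N_{5R+1}(v)$. By Observation 2(a), the chosen sphere costs at most $2\mu(N_{5R+1}(v))/R$.

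Now fix a node $S$. Every $v\in N_{5R+1}(S)$ has $N_{11R}(v)\supseteq N_{5R+1}(S)$. So the expected number of centers in $N_{5R+1}(S)$ is at most $P$. By a Chernoff bound, w.h.p. this number is at most $6P$ for every $S$. The spheres then cost at most
$$\frac{12P}{R}\,\mathrm{OPT}=O(L^{3/5}\log L)\,\mathrm{OPT}.$$

**Sets of type (ii).** No block meets two of them, so together they cost at most $\mathrm{OPT}$.

**Sets of type (iii).** Let $h=\mathrm{OPT}/\sqrt L$. Call $u$ *heavy* if $\mu(N_{R+1}(u))>h$. The set $N_{R+2}(u)$ is always covered by the clusters of nodes in $N_{2R+2}(u)$. So for heavy $u$, Observation 2(b) and subadditivity give
$$h<\mathrm{opt}(N_{R+2}(u))\le w(N_{2R+2}(u)).$$
By (9), the probability that $N_{2R+2}(u)$ contains no center is at most $\exp(-Ph/(2\lambda\,\mathrm{OPT}))=m^{-\eta-2}$. Since $3R+4\le4R$, w.h.p. the set $N_{R+2}(u)$ lies inside a chosen ball for every heavy $u$.

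Define $\mu'(S)=0$ if $S$ is within distance $R+1$ of a heavy node, and $\mu'(S)=\mu(S)$ otherwise. W.h.p., a block whose home is that close to a heavy node meets no set of type (iii). As in (8), these sets then cost at most $\sum_S\mu'(S)Z_1(S)$.

The weights $\mu'$ are not random, and $\mu'(N_{R+1}(u))\le h$ for every $u$. By Lemma 5(a), $Z_1(S)$ is stochastically dominated by 1 plus an exponential variable of mean $\lambda$. So $\xi_S=Z_1(S)/(2\lambda)$ has $\mathbf E\,e^{\xi_S}\le2\sqrt e<e^2$. By Lemma 5(c) and Markov's inequality,
$$\Pr\Big[\sum_S\mu'(S)Z_1(S)\ge\tfrac12L^{2/3}\,\mathrm{OPT}\Big]\le\exp\Big(2\sqrt L-\tfrac14L^{16/15}\Big)\le m^{-\eta}.$$

Adding the three bounds, the cost is w.h.p. at most $L^{2/3}\,\mathrm{OPT}$. ∎

*Proof of Theorem 1.* Use Corollary 1 for $\delta\le L^{2/3}$, Theorem 5(b) for $L^{2/3}<\delta<L^2$, and Theorem 5(a) for $\delta\ge L^2$. In the last two ranges the time is $O(1+L/\log(\delta L))$, and $L/\log(\delta L)$ is the smaller term of the minimum. ∎

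### 4.2 Applications

**Corollary 2.** *Weighted Set Cover, CMIP and non-metric Facility Location can be $\delta$-approximated w.h.p. within the round bound of Theorem 1. In particular, Weighted Vertex Cover and CMIP with two variables per constraint can be 2-approximated w.h.p. in $O(\log m/(\log\log m)^2)$ rounds, for arbitrary non-negative weights and coefficients.*

For Facility Location, the nodes are the $m$ customers, and $\delta$ bounds the number of facilities available to one customer.

*Proof.* All of these problems except Facility Location are special cases with linear cost.

For Facility Location, use an opening variable for each facility and an assignment variable for each allowed customer–facility pair, with linear cost. The constraint of a customer asks that, for some available facility, both the opening variable and the assignment variable be at least 1.

Such a constraint has up to $2\delta$ variables. However, the number of variables is used only in Lemma 1, whose conclusion can be obtained directly. Since the cost is linear, each variable can serve as a block with a single item, at level 1. Give each customer one edge for each way of picking one of the two variables of every available facility. There are at most $2^\delta$ such edges, each of size at most $\delta$. A set intersects all of them exactly when it contains both variables of some facility. So Lemma 1 holds with $\nu=2$ and with $A^*$ an optimal integral solution, and the rest of the proof is unchanged. ∎
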